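\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PA}{\ensuremath{\mathbb{P}\mathrm{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title{Projectively Anosov flows with one regular invariant foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{projectively Anosov flows, bi-contact structures, codimension-one foliations}
\subjclass{37D30, 57R30}

\begin{document}

\begin{abstract}
We classify the projectively Anosov flows on closed three-dimensional
manifolds for which one of the two invariant plane fields is of class
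$C^2$. Nothing is assumed about the other one. Up to a cover of degree at
most four, the foliation tangent to the regular plane field is an
algebraic Anosov foliation, a cyclic union of explicit foliations of
$\TT^2\times I$, or a Reeb foliation of $S^2\times S^1$. All of these
occur, and we describe the flow in each case. This extends Asaoka's
classification, in which both plane fields are $C^2$. As an application,
one regular plane field is enough to make the associated contact
structures universally tight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Projectively Anosov flows with one regular foliation}
Projectively Anosov flows appeared in the work of Mitsumatsu \cite{Mi} and
of Eliashberg and Thurston \cite{ET}. They are the flows tangent to a
\emph{bi-contact structure}, that is, to a transverse pair formed by a
positive and a negative contact structure.

Let $M$ be a closed connected three-dimensional manifold, and let $\Phi$ be
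the flow of a nowhere vanishing $C^1$ vector field $X$ on $M$. Write
$N\Phi$ for the induced flow on $TM/\RR X$. The flow $\Phi$ is
\emph{projectively Anosov}, or $\PA$, if there are continuous invariant
plane fields $E^s,E^u$ with $E^s\cap E^u=\RR X$ and constants
$C,\kappa>0$ such that
\[
 \|N\Phi^t|_{(E^s/\RR X)(p)}\|\le Ce^{-\kappa t}\,
 \|N\Phi^t|_{(E^u/\RR X)(p)}\|\qquad(p\in M,\ t\ge0).
\]
We call $\Phi$ \emph{oriented} if $M$ and $E^s$ are orientable. This can
always be achieved on a cover of degree at most four. If $E^s$ is $C^r$
with $r\ge1$, then its invariance and the Frobenius theorem show that it is
tangent to a $C^r$ foliation, which we denote by $\cF$.

With no regularity assumption, $\PA$ flows exist on all closed orientable
three-dimensional manifolds \cite{Mi2}; see \cite{Ho} for recent
constructions. When both plane fields are regular they are rigid. Ghys
\cite{Gh} treated the Anosov case, Noda and Tsuboi \cite{No,No2,NT,Ts}
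treated torus bundles and Seifert manifolds, and Asaoka completed the
classification.

\begin{theo}[{\cite[Theorem 1.3]{As3}}]\label{thm:As}
A $\PA$ flow for which both $E^s$ and $E^u$ are $C^2$ is an Anosov flow or
a finite union of $\TT^2\times I$-models.
\end{theo}

These models, due to Noda \cite{No}, are flows on $\TT^2\times[0,1]$ which
cross the interior tori and are equivalent to linear flows on the two
boundary tori.

The two plane fields need not be equally regular. For instance, the
suspension of a derived-from-Anosov diffeomorphism which preserves the
linear stable foliation is a non-Anosov $\PA$ flow with analytic $E^s$.
Asaoka studied a single regular foliation under additional hypotheses:
when it has a Reeb component \cite{As1}, when the flow is uniformly
hyperbolic in the transverse direction \cite{As2}, and when the flow
contracts the leaves. We shall use the last of these results. A
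nonsingular flow tangent to a codimension-one foliation is
\emph{tangentially contracting} if it contracts, at a uniform exponential
rate, the quotient of the tangent plane of the foliation by the flow
direction. An Anosov flow is \emph{algebraic} if it is the action of a
one-parameter subgroup on a compact quotient $\Gamma\backslash G$ of a Lie
group by a lattice.

\begin{theo}[{\cite[Theorem 1.5]{As3}}]\label{thm:TC}
Let $r\ge2$. If a $C^r$ codimension-one foliation of $M$ has a tangentially
contracting $C^r$ flow, then this flow is Anosov, and the foliation is
$C^r$-diffeomorphic to the weak stable foliation of an algebraic Anosov
flow.
\end{theo}

The purpose of this paper is to remove the hypothesis on $E^u$ from Theorem
\ref{thm:As} without adding any other. Two further families of foliations
enter the answer.

For a nonzero linear $1$-form $\theta$ on $\TT^2$, the \emph{block}
$K_\theta$ is $\TT^2\times[-1,1]$ with the foliation $\ker(dz-z\theta)$,
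where $z$ is the second coordinate. The torus $z=0$ is a leaf. The
foliation is transverse to both boundary tori and induces $\ker\theta$ on
them. A \emph{cycle of blocks} is obtained from
$K_{\theta_1},\dots,K_{\theta_n}$, $n\ge1$, by gluing the top of each block
to the bottom of the next one, cyclically, by $C^r$ diffeomorphisms which
match the linear foliations. Its underlying manifold is a torus bundle.

For $c>1$, the horizontal planes of $\RR^3$ induce a foliation $\cH_c$ of
\[
 (\RR^3\setminus\{0\})/(p\sim cp)\cong S^2\times S^1 .
\]
It consists of two Reeb components.

\begin{theo}\label{thm:main}
Let $\Phi$ be an oriented $\PA$ flow on $M$, and suppose that $E^s$ is
$C^r$, where $2\le r\le\infty$. Then exactly one of the following holds.
\begin{enumerate}
\item[(A)] $\cF$ is $C^r$-diffeomorphic to the weak stable foliation of an
algebraic Anosov flow $\Phi_0$. The flow $\Phi$ expands $E^u/\RR X$
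uniformly. After identifying the two foliations, there is a continuous
surjection of $M$, homotopic to the identity along the leaves, which maps
each orbit of $\Phi$ onto an orbit of $\Phi_0$.
\item[(B)] $\cF$ is $C^r$-diffeomorphic to a cycle of blocks. There are
invariant tori $T_1,S_1,\dots,T_n,S_n$, in this cyclic order, which cut $M$
into copies of $\TT^2\times[0,1]$. The $T_i$ are the compact leaves of
$\cF$ and are normally repelling. The $S_i$ are normally attracting $C^1$
tori tangent to $E^u$, on which $\Phi$ is topologically equivalent to a
linear flow. Every other orbit runs from some $T_i$ to an adjacent $S_j$.
\item[(C)] $\cF$ is $C^r$-diffeomorphic to some $\cH_c$. Every orbit tends
to the compact leaf in both time directions, and one periodic orbit in this
leaf attracts almost every point of $M$.
\end{enumerate}
Conversely, every foliation listed in {\rm(A)}, {\rm(B)} and {\rm(C)} is
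tangent to the plane field $E^s$ of some $\PA$ flow.
\end{theo}

Reversing time gives the corresponding statement for $E^u$, and Theorem
\ref{thm:As} follows by applying both; see Subsection \ref{sec:both}. It
is enough to assume that $E^s$ is tangent to a foliation with a $C^r$
atlas, because such a foliation is $C^r$-diffeomorphic to one with a $C^r$
tangent plane field \cite{Ha}.

The class $C^2$ cannot be replaced by a lower H\"older class. There are
smooth volume-preserving Anosov flows on hyperbolic manifolds \cite{FH},
and their weak plane fields are $C^{1+\alpha}$ for all $\alpha<1$
\cite{HK}. One part of the classification does, however, survive in class
$C^1$. For $C^2$ foliations this part goes back to \cite{As1}.

\begin{theo}\label{thm:C1}
Let $\Phi$ be an oriented $\PA$ flow such that $E^s$ is $C^1$. If $\cF$ has
a Reeb component, then $M$ is diffeomorphic to $S^2\times S^1$ and $\cF$ is
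the union of two Reeb components.
\end{theo}

By Novikov's theorem, it follows that neither plane field of a $\PA$ flow
on $S^3$ can be $C^1$. Mitsumatsu \cite{Mi2} had shown that they cannot
both be $C^1$.

\subsection{Linear deformations and bi-contact structures}
For $1$-forms $\omega$ and $\alpha$, put
$\langle\omega,\alpha\rangle=\omega\wedge d\alpha+\alpha\wedge d\omega$. If
$\omega$ defines a foliation and $\langle\omega,\alpha\rangle$ has no zero,
then $\omega+t\alpha$ is a linear deformation of the foliation into contact
structures in the sense of \cite{ET}. Theorem \ref{thm:main} determines
when such a deformation can move every tangent plane.

\begin{coro}\label{cor:linear}
Let $M$ be orientable, and let $\omega$ be a nowhere vanishing $C^2$ form
which defines a foliation. There is a $C^1$ form $\alpha$ such that neither
$\langle\omega,\alpha\rangle$ nor $\omega\wedge\alpha$ has a zero if and
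only if the foliation is one of those in Theorem \ref{thm:main}, with
$r=2$.
\end{coro}

Mitsumatsu \cite[Conjecture 4.3.3]{Mi2} conjectured that the contact
structures associated with a regular $\PA$ flow are tight, and Asaoka
deduced this from Theorem \ref{thm:As}. One regular plane field is enough.

\begin{coro}\label{cor:tight}
If one of the invariant plane fields of the $\PA$ flow of a smooth
bi-contact structure is $C^2$, then both contact structures are
universally tight.
\end{coro}

The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:leaf} to
\ref{sec:examples}. In Section \ref{sec:leaf}, a volume estimate shows that
almost every leaf of $\cF$ behaves like a stable manifold. This takes the
place of the Denjoy property used in \cite{As3}, and it yields Theorem
\ref{thm:C1} and case (C). Section \ref{sec:compact} deals with case (B).
In Section \ref{sec:noncompact}, we construct tangentially contracting
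flows which are \emph{transverse} to $\Phi$ inside the leaves, and we
obtain case (A) from Theorem \ref{thm:TC}. The converse and the corollaries
are proved in Section \ref{sec:examples}. For the classical theorems on
foliations due to Reeb, Haefliger and Novikov, we refer to \cite{CaC}.

\section{Dynamics on almost every leaf}\label{sec:leaf}

In Sections \ref{sec:leaf}--\ref{sec:noncompact}, $\Phi$ is an oriented
$\PA$ flow on $M$ and $E^s$ is at least $C^1$. A \emph{sink} is a
hyperbolic attracting periodic orbit. The main result of this section,
which contains Theorem \ref{thm:C1}, is the following.

\begin{prop}\label{prop:Reeb}
Suppose that $\cF$ has a Reeb component, or that a compact leaf contains a
sink. Then $M\cong S^2\times S^1$, the foliation $\cF$ is the union of two
Reeb components, and $\Phi$ behaves as described in {\rm(C)}. If $E^s$ is
$C^r$ with $r\ge2$, then $\cF$ is $C^r$-diffeomorphic to some $\cH_c$.
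\end{prop}

\subsection{Preliminaries}
Fix a Riemannian metric and an orientation of $\cF$, and let $\Omega$ be
the area form of the leaves. The letter $C$ stands for positive constants
which may change from line to line. Let $J^s_t(p)$ be the Jacobian of
$D\Phi^t$ on $E^s(p)$, and let $J^u_t(p)$ be the norm of the map induced by
$D\Phi^t$ on $(TM/E^s)(p)$. The product $J^s_tJ^u_t$ is the Jacobian of
$\Phi^t$, and $J^u_t$ is the derivative of the holonomy of $\cF$ along the
orbit. The $\PA$ condition reads
\begin{equation}\label{eq:dom}
 J^s_t\le Ce^{-\kappa t}J^u_t,\qquad\text{equivalently}\qquad
 J^u_{-t}\le Ce^{-\kappa t}J^s_{-t}\qquad(t\ge0).
\end{equation}
For an ergodic probability measure, let $\chi^s<\chi^u$ be the exponential
growth rates of $J^s_t$ and $J^u_t$. A \emph{flow box} is a $C^1$ chart
$(t,x,y)\in(-2,2)^3$, extending beyond its closure, in which
$X=\partial_t$, the plaques of $\cF$ are the level sets of $y$, and
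$\Omega(\partial_t,\partial_x)>0$. We fix finitely many flow boxes whose
\emph{inner parts} $(-1,1)^3$ cover $M$.

We use four standard facts.

\smallskip\noindent(F1)
An ergodic measure with $\chi^u<0$ is carried by a sink. An ergodic measure
on a compact leaf with $\chi^s<0$ is carried by a periodic orbit. (In both
cases a small cross section at a typical point is contracted, and the point
is recurrent.)

\smallskip\noindent(F2)
If a continuous function $\phi$, on $M$ or on a compact leaf, has positive
integral for every invariant probability measure, then $\phi+Xu>0$ for some
smooth function $u$. In particular, $J^u_t$ grows at a uniform exponential
rate if $\chi^u>0$ for all ergodic measures. Likewise, a nonsingular $C^1$
vector field tangent to $\cF$ for which $\chi^s<\chi^u$ for all ergodic
measures satisfies \eqref{eq:dom}. The graph transform then provides $E^u$,
so its flow is $\PA$ with $E^s=T\cF$.

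\smallskip\noindent(F3)
Let $R$ denote the local maps which slide a small normal disc at $p$ along
the orbits to the normal disc at $\Phi^{-1}(p)$. By the plaque family
theorem \cite[Theorem 5.5]{HPS}, these discs contain $C^1$ arcs
$W^{cu}(p)$, tangent to $E^u$ at $p$ and depending continuously on $p$ in
the $C^1$ topology, such that $R$ maps a neighborhood of $p$ of uniform
size in $W^{cu}(p)$ into $W^{cu}(\Phi^{-1}(p))$. Near $p$, the derivative
of $R$ along $W^{cu}(p)$ is uniformly close to its value at $p$. Hence, if
$J^u_{-n}(p)$ decays exponentially, there is a subarc around $p$ on which
all iterates $R^n$ are defined and whose images have lengths tending to
zero.

\smallskip\noindent(F4)
No leaf is a sphere, since $X$ has no zero. In a simply connected leaf, or
in the universal cover of a leaf, the Poincar\'e--Bendixson theorem shows
that each half-orbit eventually leaves every compact set, and that an arc
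transverse to $X$ meets each orbit at most once.

\begin{lemm}\label{lem:hol}
\begin{enumerate}
\item If $A$ is a compact connected surface immersed in a leaf, with
boundary tangent to $X$ or empty, then the linear holonomy of $\cF$ on
$\pi_1(A)$ is nontrivial.
\item There are finitely many compact leaves. Each is a torus, and it
either contains a sink or is normally repelling.
\item If $E^s$ is $C^r$ with $r\ge2$, then each compact leaf $T$ has
arbitrarily small neighborhoods which are $C^r$-diffeomorphic to blocks. If
$T$ is normally repelling, these can be chosen so that $X(\log|z|)$ has a
positive lower bound off $T$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Otherwise $J^u_t$ is bounded on $A$, and \eqref{eq:dom} implies that
the area of $\Phi^t(A)=A$ tends to zero.

(2) A compact leaf $T$ is a torus because it carries $X$. It is isolated
among the compact leaves by (1), and the union of the compact leaves is
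closed by Haefliger's theorem. So their number is finite. If $T$ is not
normally repelling, then by (F2) it carries an ergodic measure with
$\chi^s<\chi^u\le0$. By (F1) this measure lies on a periodic orbit. Cutting
$T$ along the orbit gives an annulus to which (1) applies. Thus
$\chi^u\ne0$, and the orbit is a sink.

(3) The holonomy group of $T$ is abelian and contains a hyperbolic germ.
This germ is $C^r$-linearizable by Sternberg's theorem
\cite[Theorem 3.6.2]{Na}, and a $C^1$ germ commuting with a linear
contraction is linear. Since the holonomy determines the foliation near a
compact leaf, $\cF=\ker(dz-z\theta)$ near $T$ for some linear form
$\theta\ne0$. Then $X(\log|z|)=\theta(X)$. If $T$ is normally repelling,
(F2) gives a smooth function $u$ on $T$ with $(\theta+du)(X)>0$ on $T$.
Replace $z$ by a large multiple of $e^uz$. This replaces $\theta$ by the
nowhere vanishing closed form $\theta+du$, which becomes linear after a
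diffeomorphism of $\TT^2$.
\end{proof}

\subsection{Good leaves}
We say that \emph{almost every} leaf has a property if the other leaves
meet each transversal in a set of Lebesgue measure zero. Since holonomy is
$C^1$, it is enough to check the property for almost every plaque in each
flow box. Put
\[
 G(p)=\int_0^\infty J^s_t(p)\,dt ,
\]
and call a leaf \emph{good} if $G$ is locally integrable on it. A leafwise
path is \emph{admissible} if it is a concatenation of orbit segments and of
$C^1$ arcs transverse to $X$.

\begin{lemm}\label{lem:good}
Almost every leaf is good. There is a Borel leafwise $1$-form
$\zeta_\infty$ on $M$ such that every good leaf $L$ has the following
properties.
\begin{enumerate}
\item The family $\{\Phi^t|_L\}_{t\ge0}$ is equicontinuous at each point of
$L$.
\item On the universal cover $\wt L$ there is a continuous function $\tau$
whose increment along any admissible path is the integral of
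$\zeta_\infty$, and $\tau\circ\Phi^t=\tau+t$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:dom},
\[
 \int_M(J^s_t)^2\,d\vol\le Ce^{-\kappa t}\int_MJ^s_tJ^u_t\,d\vol
 =Ce^{-\kappa t}\vol(M).
\]
By the Cauchy--Schwarz inequality, $G$ is integrable on $M$. By Fubini's
theorem, almost every leaf is good.

The cocycle identity for $J^s$ shows that $G\ge C^{-1}$, that
$J^s_t\le CG$ for $t\ge0$, and that $J^s_t(p)\to0$ if $G(p)<\infty$. It
also shows that $G\circ\Phi^t\le CG$ for $|t|\le4$. Hence $G$ is integrable
along every compact arc transverse to $X$ in a good leaf.

Choose a $C^1$ form $\zeta$ with $\zeta(X)=1$, and put $\beta_0=i_X\Omega$.
These two forms give a coframe of $E^s$. On $E^s$ we have
$(\Phi^t)^*\beta_0=J^s_t\beta_0$, and $i_Xd\zeta=k\beta_0$ for a continuous
function $k$. Therefore, on $E^s$,
\[
 (\Phi^t)^*\zeta=\zeta+u_t\beta_0,\qquad
 u_t=\int_0^t(k\circ\Phi^{t'})J^s_{t'}\,dt',\qquad |u_t|\le CG.
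\]
It follows that $\|D\Phi^t|_{E^s}\|\le CG$ for all $t\ge0$. Two nearby
points of $L$ are joined by a short orbit segment and a short $x$-segment
of a flow box, and the integral of $G$ over the latter is small. This
proves (1).

Put $\zeta_\infty=\zeta+u_\infty\beta_0$, where $u_\infty=\lim u_t$ on
$\{G<\infty\}$ and $u_\infty=0$ elsewhere. Let $c$ be an admissible loop in
$\wt L$, and let $D$ be a $2$-chain bounded by $c$. By dominated
convergence and Stokes' theorem,
\[
 \int_c\zeta_\infty=\lim_{t\to\infty}\int_c(\Phi^t)^*\zeta
 =\lim_{t\to\infty}\int_D(\Phi^t)^*d\zeta=0,
\]
because $|(\Phi^t)^*d\zeta|\le CJ^s_t$ on $E^s$. So $\zeta_\infty$ has a
primitive $\tau$ on $\wt L$. It is continuous by the integrability of $G$,
and $\zeta_\infty(X)=1$.
\end{proof}

\subsection{Sinks and Reeb components}\label{sec:sinks}
Let $\cO$ be a sink and $B$ its basin. The open set $B$ is homotopy
equivalent to $\cO$. Choose a small cross section $D=(-1,1)^2$ centered on
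$\cO$ in which $\cF$ is given by the segments $D_y=(-1,1)\times\{y\}$. We
choose it so that the first return map sends $D$ into itself and its
iterates converge to the center. This map sends $D_y$ into $D_{g(y)}$,
where $g$ is a hyperbolic contraction.

Let $V_y$ be the union of the orbits which meet $\bigcup_{n\ge0}D_{g^n(y)}$.
It is an open subset of a leaf. The sets $V_y$ cover $B$. Two of them
coincide if their parameters lie in the same orbit of $g$, and they are
disjoint otherwise. For $y\ne0$, the set $V_y$ is the increasing union of
the sets $\Phi^{\RR}(D_{g^n(y)})\cong(-1,1)\times\RR$, so it is a plane.

\begin{lemm}\label{lem:basin}
A good leaf which meets $B$ is equal to one of the sets $V_y$. In
particular, it is contained in $B$.
\end{lemm}

\begin{proof}
Its intersection with $B$ is open in the leaf, and it is closed by Lemma
\ref{lem:good}(1). So the leaf is a disjoint union of open sets $V_y$, and
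it is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Reeb}]
If $T$ bounds a Reeb component, then by (F4) each orbit inside the
component tends to $T$ in both time directions. So $T$ is not normally
repelling, and it contains a sink by Lemma \ref{lem:hol}. Thus in either
case we have a compact leaf $T$ containing a sink $\cO$.

Let $k$ be a holonomy germ of $T$, written in the coordinate $y$ of $D$. By
Lemma \ref{lem:basin}, $k(y)$ lies in the $g$-orbit of $y$ for a dense set
of small $y$. Away from $y=0$, the graphs of the maps $g^n$ are disjoint
and locally finite. Hence $k$ agrees with a power of $g$ on each side of
$0$. The two powers are equal because $k$ is differentiable at $0$.
Therefore the holonomy group of $T$ is the infinite cyclic group generated
by $g$.

It follows that $T$ has a neighborhood $K\cong\TT^2\times[-1,1]$ with
boundary transverse to $\cF$, in which all leaves other than $T$ are
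half-cylinders which start at a circle of $\partial K$ and spiral towards
$T$. These circles represent a generator of the kernel of the holonomy.

In either component of $\partial K$, choose such a circle lying in a good
leaf $L$. This leaf meets $B$, so it is a plane by Lemma \ref{lem:basin},
and the circle bounds a disc in $L$. The components of $L\cap K$ are closed
and noncompact in $L$, so none of them enters the disc. Thus the disc is a
leaf of the adjacent component of $\overline{M\setminus K}$. By the Reeb
stability theorem, this component is $D^2\times S^1$ foliated by discs. So
$M$ is the union of two Reeb components with the same meridian, and
$M\cong S^2\times S^1$.

We saw that all orbits tend to $T$ in both directions. Every leaf meets
$B$, so $B$ contains all good leaves and has full measure.

Finally, let $E^s$ be $C^r$ with $r\ge2$, and put $c=1/g'(0)$. By Lemma
\ref{lem:hol}(3) we can take $K$ to be a block. The foliation $\cH_c$ is
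also the union of the same block and two solid tori foliated by discs. A
$C^r$ diffeomorphism of $S^1\times S^1$ which permutes the meridians
extends to one of $D^2\times S^1$ which permutes the discs, since the group
of $C^r$ diffeomorphisms of the circle deformation retracts to $O(2)$.
Hence $\cF$ is $C^r$-diffeomorphic to $\cH_c$.
\end{proof}

\section{Reebless foliations}\label{sec:compact}

In this section $E^s$ is $C^r$ with $r\ge2$, and $\cF$ has no Reeb
component. We prove the following.

\begin{prop}\label{prop:B}
The flow $\Phi$ has no sink. If $\cF$ has a compact leaf, then {\rm(B)}
holds.
\end{prop}

By Novikov's theorem, the leaves are $\pi_1$-injective and no closed
transversal is null-homotopic. In the universal cover $\wt M$, each leaf is
therefore a closed separating plane, and a transversal meets it at most
once. Let $\cL$ be the space of these lifted leaves. An \emph{interval} in
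$\cL$ is the set of leaves meeting an open transversal. As leaves separate,
the intersection of two intervals is connected.

\subsection{Border leaves}
The next lemma is the only place in this section where the $C^2$ hypothesis
is used, apart from Lemma \ref{lem:hol}(3). Its proof follows ideas of
Dippolito \cite{Di} and of Cantwell and Conlon \cite{CC}; compare
\cite[Lemma 2.14]{As3}.

\begin{lemm}\label{lem:border}
Let $\sigma$ be a closed transversal, and let $I\subset\cL$ be the interval
defined by a lift of $\sigma$. Suppose that every translate of $I$ by
$\pi_1(M)$ is equal to $I$ or disjoint from it, and that the stabilizer of
$I$ is virtually abelian. Then every leaf in $\overline I\setminus I$
projects to a compact leaf.
\end{lemm}

\begin{proof}
Let $U$ be the union of the leaves which meet $\sigma$. Let
$\wt L\in\overline I\setminus I$, and let $L$ be its projection. A short
transversal through $\wt L$ meets $I$ in an interval, so one of its two
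open halves, say the positive one, lies in $I$. The leaf $\wt L$ belongs to
no translate of $I$, so $L\cap U=\emptyset$. An element of $\pi_1(M)$ which
fixes $\wt L$ maps $I$ to a set meeting $I$, and hence stabilizes $I$. Thus
$\pi_1(L)$ is virtually abelian. Suppose that $L$ is not compact. Then it
is a plane or a cylinder.

Let $\psi$ be a smooth flow positively transverse to $\cF$. For $p\in L$,
let $a(p)\in(0,\infty]$ be the first positive time at which the
$\psi$-orbit of $p$ is outside $U$. The open arcs $\psi^{(0,a(p))}(p)$ are
pairwise disjoint. Moreover, $a(p)\to0$ as $p\to\infty$ in $L$. Indeed, a
sequence which diverges in $L$ has a subsequence which converges in $M$ and
lies in distinct plaques of one chart. We may assume that their heights are
monotone, and then each arc ends no later than the next plaque above it.

Let $A\cong S^1\times[0,\infty)$ be a neighborhood of an end of $L$ on
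which $a$ is small. The arcs $F_p=\psi^{[0,a(p)]}(p)$, $p\in A$, form a
foliated interval bundle over $A$. We claim that its holonomy $k$, around a
generator of $\pi_1(A)$, is the identity.

Fix a small $\rho>0$. Take a maximal $\rho$-separated set $\{p_i\}$ in a
slightly smaller neighborhood of the end, and join two of its points by an
edge if their distance in $L$ is at most $3\rho$. The function $a$ varies
by a bounded factor on each disc of radius $3\rho$, and the open arcs are
disjoint. Comparing volumes gives $\sum_ia(p_i)<\infty$. Define the
distortion of a diffeomorphism between arcs to be the oscillation of the
logarithm of its derivative. Since $\cF$ is $C^2$, the holonomy
$F_{p_i}\to F_{p_j}$ along an edge has distortion at most $Ca(p_i)$.

Consequently, the distortion along all simple edge paths is bounded by one
constant $d$. There are essential simple edge loops arbitrarily far out in
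$A$, and the distortion $\epsilon$ along them is arbitrarily small. Join
such a loop to $p_0$ by a simple edge path. We find $n\ne0$ such that, on
$F_{p_0}$,
\[
 |k(y)-y|\le|k^n(y)-y|\le e^d(e^\epsilon-1)\,a(p_0).
\]
Letting $\epsilon\to0$ proves the claim.

Choose the neighborhoods of the one or two ends so that all arcs $F_p$ over
them are disjoint from $\sigma$. This is possible since $\sigma$ is a
compact subset of $U$. The rest of $L$ is a compact disc or annulus. By the
claim it has trivial holonomy on the positive side, so it lifts along
$\psi$ to arbitrarily close leaves of $U$. Again by the claim, these lifts
extend over the ends inside the interval bundles. We obtain a whole leaf of
$U$ which misses $\sigma$, a contradiction.
\end{proof}

\begin{coro}\label{cor:nosink}
The flow $\Phi$ has no sink.
\end{coro}

\begin{proof}
Let $\cO$ be a sink, and use the notation of Subsection \ref{sec:sinks}.
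Tilting a leafwise path from $D_y$ to $D_{g(y)}$, with $y>0$ small, gives a
closed transversal $\sigma\subset B$ which meets all the sets $V_{y'}$ with
$y'>0$. Let $\wt B$ be a component of the preimage of $B$. Its stabilizer
is cyclic. Let $I$ be the interval defined by the lift of $\sigma$ in
$\wt B$.

If $\gamma I$ meets $I$, then the intersection contains a lift of a good
leaf. This lift meets both $\wt B$ and $\gamma\wt B$, so
$\gamma\wt B=\wt B$ by Lemma \ref{lem:basin}, and then $\gamma I=I$. Thus
Lemma \ref{lem:border} applies. The leaf through the lift of $\cO$ in
$\wt B$ belongs to $\overline I$. It does not belong to $I$, because it is
fixed by the stabilizer of $\wt B$, which acts freely on $I$. So the leaf
of $\cO$ is compact. By Proposition \ref{prop:Reeb}, $\cF$ has a Reeb
component, contrary to our assumption.
\end{proof}

\subsection{The region between compact leaves}
Suppose now that $\cF$ has compact leaves. They are normally repelling by
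Lemma \ref{lem:hol} and Corollary \ref{cor:nosink}. Choose disjoint blocks
around them as in Lemma \ref{lem:hol}(3), and let $K$ be the union of these
blocks. An orbit which meets $K$ and is not in a compact leaf tends to a
compact leaf in the past. In the future it crosses $\partial K$ exactly
once.

By a \emph{wall} we mean a component $P$ of the preimage of $\partial K$ in
$\wt M$. It is a plane, and $\cF$ induces on it a foliation by parallel
lines. Each leaf meets $P$ in at most one line. The leaves which meet $P$
form an interval $I_P\cong\RR$, which is also defined by a lift of a closed
transversal in $\partial K$. The stabilizer $\Gamma_P\cong\mathbb Z^2$ of
$P$ acts on $I_P$ by translations, namely by the periods of $\theta$.

Let $\wt L\in\cL$ be a lift of a good leaf. By Lemma \ref{lem:good}(2), the
orbit space $O$ of $\Phi$ in $\wt L$ is homeomorphic to $\tau^{-1}(0)$, and
$\wt L\cong O\times\RR$ with $\tau$ as the second coordinate. So $O$ is a
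simply connected Hausdorff $1$-manifold, that is, $O\cong\RR$. For a line
$\ell=\wt L\cap P$, let $O_\ell\subset O$ be the open interval of the
orbits which cross $\ell$. Distinct lines give disjoint intervals.

\begin{lemm}\label{lem:unbounded}
For almost every leaf, all the intervals $O_\ell$ are unbounded. Every leaf
in $\cL$ meets at most two walls.
\end{lemm}

\begin{proof}
The line $\ell$ is the graph of a continuous function
$\phi:O_\ell\to\RR$. We first show that $\phi\to-\infty$ at any finite
endpoint $x_0$ of $O_\ell$. Otherwise there are $x_n\to x_0$ and $t_0$ with
$\phi(x_n)\ge t_0$. The points $(x_n,t_0)$ lie in the closed half of a
lifted block between $P$ and the lifted compact leaf, and so does
$(x_0,t_0)$. As $\wt L$ is not that lifted compact leaf, the orbit $x_0$
crosses $P$. This gives $x_0\in O_\ell$, a contradiction.

So if $O_\ell$ is bounded, then $\tau\to-\infty$ at both ends of $\ell$.
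Let $\varphi^s$ be a linear flow on $\partial K$ along the lines. For $p$
in a good leaf, let $b(p,s)$ be the integral of $\zeta_\infty$ along the
$\varphi$-orbit from $p$ to $\varphi^s(p)$. Consider the measurable set
\[
 \Sigma=\{p\mid b(p,s)\le1\text{ for all }s,\text{ and }
 b(p,s)\to-\infty\text{ as }s\to+\infty\}.
\]
If $p$ and $\varphi^s(p)$ both lie in $\Sigma$, then
$b(p,s)=-b(\varphi^s(p),-s)\ge-1$. Thus no point of $\Sigma$ returns to
$\Sigma$ at arbitrarily large times, and $\Sigma$ has measure zero by the
Poincar\'e recurrence theorem. If $O_\ell$ is bounded, all points of $\ell$
near a maximum of $\tau|_\ell$ project into $\Sigma$. So such lines project
into the null set $\bigcup_{s\in\mathbb Q}\varphi^s(\Sigma)$. This proves
the first assertion.

Among three disjoint intervals of $\RR$, one is bounded. So almost every
leaf meets at most two walls. Meeting three given walls is an open
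condition, and the second assertion follows.
\end{proof}

\begin{lemm}\label{lem:walls}
If $I_P\cap I_Q\ne\emptyset$ for two walls $P$ and $Q$, then $I_P=I_Q$.
\end{lemm}

\begin{proof}
We may assume $P\ne Q$, and by symmetry it suffices to prove
$I_P\subset I_Q$. If $\gamma\in\Gamma_P$ sends some leaf of $I_P\cap I_Q$
into $I_P\cap I_Q$, then the image leaf meets $P$, $Q$ and $\gamma Q$. So
$\gamma Q=Q$ by Lemma \ref{lem:unbounded}.

If the periods of $\theta$ are dense, this applies to some $\gamma$ acting
by a small nonzero translation. The interval $I_P\cap I_Q$ is invariant
under $\gamma$, so it equals $I_P$.

Otherwise some $\gamma\ne1$ in $\Gamma_P$ acts trivially on $I_P$. Let $N$
be the component of $\overline{M\setminus K}$ whose boundary contains the
projection of $P$. The lines of $P$ project to circles. We claim that a
leaf of $I_P$ meets a second wall if and only if the leaf of $\cF|_N$
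through the corresponding circle is compact. If it meets a second wall,
then $\gamma$ preserves both lines, and the strip between them covers a
compact leaf of $\cF|_N$. Conversely, a compact leaf of $\cF|_N$ with
boundary carries a nonsingular vector field pointing inwards. So it is an
annulus, and its lift has two boundary lines.

The first of these two conditions is open. The second is closed, by
Haefliger's theorem applied to the double of $N$. Hence every leaf of $I_P$
meets exactly one other wall. The connected set $I_P$ is then the disjoint
union of the open sets $I_P\cap I_{Q'}$ with $Q'\ne P$, so
$I_P\subset I_Q$.
\end{proof}

Let $W$ be a component of the complement of the compact leaves. The set
$N=\overline{W\setminus K}$ is a compact connected manifold, $X$ points
inwards along $\partial N$, and every orbit in $W$ enters $N$.

\begin{lemm}\label{lem:isometric}
The bundle $TM/E^s$ over $W$ has a continuous norm which is invariant under
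the holonomy of $\cF$. In particular, $J^u_t\le C$ and
$J^s_t\le Ce^{-\kappa t}$ on $N$ for $t\ge0$.
\end{lemm}

\begin{proof}
Let $P$ be a wall over $\partial N$. By Lemma \ref{lem:walls}, the
translates of $I_P$ are equal or disjoint. The stabilizer of $I_P$ permutes
the one or two walls $Q$ with $I_Q=I_P$, so it contains $\Gamma_P$ with
index at most two. By Lemma \ref{lem:border}, the frontier of the union of
the leaves of $I_P$ consists of lifts of compact leaves. This union is
therefore a component $\wt W$ of the preimage of $W$.

For each of the walls $Q$ above, pull back the length element $|\theta|$ of
$I_Q$ by the submersion $\wt W\to I_Q$. The sum of these pullbacks is
invariant under holonomy and under the stabilizer of $\wt W$, and it gives
the required norm. The estimates follow from the compactness of $N$ and
from \eqref{eq:dom}.
\end{proof}

\begin{lemm}\label{lem:torus}
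The set $S=\bigcap_{t\ge0}\Phi^t(N)$ is a normally attracting $C^1$ torus
tangent to $E^u$. The flow on $S$ is topologically equivalent to a linear
flow.
\end{lemm}

\begin{proof}
The set $S$ is nonempty and compact, and it lies in the interior of $N$. It
has zero volume, since $J^s_tJ^u_t\le Ce^{-\kappa t}$ on $N$.

Let $p\in S$. The maps $R$ of (F3) preserve the transverse length given by
Lemma \ref{lem:isometric}. On short subarcs of the arcs $W^{cu}$, this
length is comparable with the ordinary length. Hence a short subarc of
$W^{cu}(p)$ around $p$ remains short under all iterates of $R$. Its
backward orbits stay in $N$, so it is contained in $S$. Thus, through each
of its points, $S$ contains a $C^1$ surface which is a union of orbit
segments and is tangent to $E^u$ at that point.

Suppose that a plaque of a flow box contains two distinct orbit segments of
$S$. By the previous paragraph, so do all nearby plaques. Choose one of
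them in which $S$ has zero area and whose leaf is good and satisfies the
first assertion of Lemma \ref{lem:unbounded}. Between the two segments
there is a point of $W\setminus S$, and its orbit crosses $\partial N$. In
the lifted leaf, this orbit belongs to an interval $O_\ell$ lying between
two orbits which cross no wall. So $O_\ell$ is bounded, a contradiction.

Therefore $S$ is a closed $C^1$ surface tangent to $E^u$. It is normally
attracting by Lemma \ref{lem:isometric}, and it is connected because its
basin is $W$. It is two-sided because $\cF$ is oriented, and it carries
$X$, so it is a torus. The orbits in $S$ are the leaves of the foliation
induced by $\cF$. They have a holonomy invariant transverse length, so the
flow is topologically equivalent to a linear one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
In view of Corollary \ref{cor:nosink} and Lemma \ref{lem:torus}, it remains
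to show that each $N$ is a product. The flow identifies $N\setminus S$ with
$\partial N\times[0,\infty)$. So $\partial N$ has two components, one on
each side of $S$. Choose a $C^1$ function $v$ on $N$ which has $0$ as a
regular value and $v^{-1}(0)=S$. As $S$ is normally attracting, there is
$t_0>0$ with $|v\circ\Phi^{t_0}|\le|v|/2$ on $N$. Put
\[
 f=\int_0^{t_0}v\circ\Phi^t\,dt .
\]
Then $f^{-1}(0)=S$, and off $S$ the sign of $Xf=v\circ\Phi^{t_0}-v$ is
opposite to that of $v$. On $S$, the form $df$ is a positive multiple of
$dv$. Hence $df$ has no zero on $E^s$.

Choose a $C^r$ vector field $Z$ on $N$, tangent to $\cF$, such that $Zf>0$
and $Z$ is close to $X$ or to $-X$ on each component of $\partial N$. Every
orbit of $Z$ goes from one boundary torus to the other and crosses $S$
once. So $N$ is $C^r$-diffeomorphic to $\TT^2\times[0,1]$, with the product
of a linear foliation and the interval, and $S$ cuts it into two products.
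Attaching such a collar to a block does not change the block up to
diffeomorphism. Since $M$ is connected, $\cF$ is a cycle of blocks, and
(B) follows.
\end{proof}

\section{Foliations without compact leaves}\label{sec:noncompact}

Together with Propositions \ref{prop:Reeb} and \ref{prop:B}, the next
statement gives the trichotomy in Theorem \ref{thm:main}. The three cases
clearly exclude each other.

\begin{prop}\label{prop:A}
If $E^s$ is $C^r$ with $r\ge2$ and $\cF$ has no compact leaf, then
{\rm(A)} holds.
\end{prop}

Under these hypotheses $\Phi$ has no sink, by Corollary \ref{cor:nosink}.

\subsection{Construction of tangentially contracting flows}
We use the Hahn--Banach method of Sullivan \cite{Su}. Forms with
nonvanishing leafwise differential are classically obtained in this way;
see also \cite{Zu} for a construction by Brownian motion. Here the form
itself must have no zero on the leaves, and this is where the domination
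enters.

\begin{lemm}\label{lem:HB}
Suppose that $\cF$ has no compact leaf and that $\Phi$ has no sink. For
either orientation of $\cF$, there is a smooth $1$-form $\beta$ such that
$\beta(X)>0$ and $d\beta$ is negative on $E^s$.
\end{lemm}

\begin{proof}
Suppose that there is no such form. Then the linear space of the pairs
$(\beta(X),-d\beta|_{E^s}/\Omega)$ in $C^0(M)\times C^0(M)$ misses the open
cone of pairs of positive functions. So there are finite positive measures
$\mu$ and $\nu$, not both zero, such that
\begin{equation}\label{eq:HB}
 \int\beta(X)\,d\mu=\int\frac{d\beta|_{E^s}}{\Omega}\,d\nu
\end{equation}
for all smooth $\beta$. Taking $\beta$ with $\beta(X)>0$ shows that
$\nu\ne0$.

\smallskip\emph{Step 1: the local form of $\nu$.}
In a flow box, put $\nu'=\nu/\Omega(\partial_t,\partial_x)$. By
approximation, \eqref{eq:HB} holds for $\beta=f_1\,dt+f_2\,dx$ with
compactly supported $C^1$ functions $f_1,f_2$. In the sense of
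distributions, this says that
\[
 \partial_t\nu'=0,\qquad\partial_x\nu'=\mu\ge0 .
\]
Let $m$ be the projection of $\nu'$ to the $y$-axis. Disintegrating over
$m$, we get
\[
 d\nu'=h(x,y)\,dt\,dx\,dm(y),
\]
where $h(\cdot,y)$ is nonnegative, nondecreasing and left continuous. The
conditional measures have total mass one, so $h\le1$ for $x\le1$.

For an arc $c=\{(t(y),x(y),y)\}$ transverse to $\cF$, put
\[
 \nu^\perp(c)=\int h(x(y),y)\,dm(y).
\]
This does not depend on the flow box. Indeed, write $\nu$ on an overlap as
a density times the product of $\Omega$ and a transverse measure common to
both boxes. The two densities agree almost everywhere on almost every
plaque, and then everywhere on these plaques by left continuity. So
$\nu^\perp$ is defined for all transverse arcs. It does not change when an
arc slides along the orbits, because $h$ does not depend on $t$.

For $\nu$-almost every point $p=(t_0,x_0,y_0)$, there is a rational
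$x_1<x_0$ such that $y_0$ lies in the support of $h(x_1,\cdot)\,m$. By
monotonicity, $\nu^\perp(c)>0$ for every transverse arc $c$ which has such
a point $p$ in its interior.

\smallskip\emph{Step 2: some leaf has positive $\nu$-measure.}
The equation $\partial_t\nu'=0$ means that
$\nu(\Phi^t(Y))=\int_YJ^s_t\,d\nu$ for all Borel sets $Y$ and all
$t\in\RR$. Hence \eqref{eq:dom} gives
\[
 \int J^u_{-n}\,d\nu\le Ce^{-\kappa n}\int J^s_{-n}\,d\nu
 =Ce^{-\kappa n}\nu(M).
\]
So $\sum_ne^{\kappa n/2}J^u_{-n}(p)<\infty$ for $\nu$-almost every $p$.
Choose such a point which also has the property at the end of Step 1. By
(F3), there is a transverse arc $c$ around $p$ such that the lengths of the
arcs $R^n(c)$ tend to zero. All these arcs have the same positive
$\nu^\perp$-measure. A subsequence of them converges to a point in the
inner part of a flow box. Since $h\le1$ there, the measure $m$ of this box
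has an atom. Thus $\nu(L)>0$ for some leaf $L$.

\smallskip\emph{Step 3: an annulus in $L$.}
By Step 1, $\nu|_L=H\,\Omega$ for an integrable function $H$ which, on each
plaque, depends only on $x$ and is nondecreasing and left continuous. Take
$\epsilon>0$ such that $\{H>\epsilon\}$ is nonempty, and let $A$ be the
closure of this set in $L$. The intersection of $A$ with a plaque is empty,
or the whole plaque, or a half $\{x\ge x_0\}$. So $A$ is a surface whose
boundary is tangent to $X$, and $X$ induces the boundary orientation on
every component of $\partial A$.

If $A$ meets the inner part of a plaque, then $H>\epsilon$ on the part
$\{x>1\}$ of that plaque. Since $H$ is integrable, this happens for only
finitely many plaques. Hence $A$ is compact. Each component of $A$ has Euler
characteristic zero, and it has nonempty boundary because $L$ is not
compact. So it is an annulus bounded by two periodic orbits which represent
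opposite generators of its fundamental group. By Lemma \ref{lem:hol}(1),
the linear holonomy along one of them is less than one. That orbit is a
sink, which is a contradiction.
\end{proof}

\subsection{Transverse expansion}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Apply Lemma \ref{lem:HB} to both orientations of $\cF$. We obtain smooth
forms $\beta_+$ and $\beta_-$, positive on $X$, whose differentials have
opposite signs on $E^s$. Define $C^r$ vector fields $Z_\pm$ tangent to
$\cF$ by
\[
 i_{Z_\pm}d\beta_\pm=-\beta_\pm\quad\text{on }E^s ,
\]
and let $\Psi_\pm$ be their flows. The field $Z_\pm$ has no zero and spans
$E^s\cap\ker\beta_\pm$. On $E^s$ we have
$(\Psi_\pm^t)^*\beta_\pm=e^{-t}\beta_\pm$, so $\Psi_\pm$ is tangentially
contracting. Since $d\beta_\pm(Z_\pm,X)<0$, the pairs $(Z_+,X)$ and
$(Z_-,X)$ are frames of $E^s$ with opposite orientations.

By Theorem \ref{thm:TC}, the flows $\Psi_\pm$ are Anosov, so they expand
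$TM/E^s$ uniformly. By the same theorem, we may identify $\cF$ with the
weak stable foliation of an algebraic Anosov flow $\Phi_0$ on
$\Gamma\backslash G$. Let $\eta^s$ be its stable horocycle flow, and
normalize time so that $\Phi_0^b\circ\eta^s=\eta^{e^{-b}s}\circ\Phi_0^b$.
We use a metric which comes from a left invariant metric on the unimodular
group $G$. Then $\eta^s$ preserves the norm on $TM/E^s$, and $\Phi_0^b$
multiplies it by $e^b$.

Fix $p\in M$. The map $(s,b)\mapsto\Phi_0^b(\eta^s(p))$ is the universal
covering of the leaf of $p$. In these coordinates, the linear holonomy from
the origin to $(s,b)$ has norm $e^b$, and $\partial_s$ has length
comparable to $e^{-b}$. If $(s(t),b(t))$ is the $\Phi$-orbit of the origin,
then
\begin{equation}\label{eq:coords}
 b(t)=\log J^u_t(p),\qquad|s'(t)|\le Ce^{b(t)} .
\end{equation}

Along the $\Psi_+$-orbit of the origin, $b\to\pm\infty$ as time tends to
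$\pm\infty$, and the same holds for the $\Psi_-$-orbit. Each of these two
lines therefore meets any strip $\{|b|\le b_0\}$ in a compact set and
separates the two ends of the strip. The field $X$ crosses one of the lines
from left to right everywhere, and the other from right to left. So the
forward $\Phi$-orbit of the origin stays on the right of the first line and
on the left of the second. It thus meets the strip in a bounded set, and by
(F4) it eventually leaves the strip for good. We have proved that
\[
 |\log J^u_t(p)|\to\infty\quad(t\to+\infty)\qquad\text{for every }p\in M .
\]

By Atkinson's theorem \cite{At}, the Birkhoff sums of an integrable
function of mean zero over an ergodic system return near zero infinitely
often, almost surely. Applying this to $\log J^u_1$ and to the ergodic
components of $\Phi^1$, we see that no ergodic measure of $\Phi$ has
$\chi^u=0$. None has $\chi^u<0$ either, by (F1) and the absence of sinks.
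By (F2), $\Phi$ expands $E^u/\RR X$ uniformly.

It now follows from \eqref{eq:coords} that
$s_-(p)=\lim_{t\to-\infty}s(t)$ exists uniformly in $p$, so $s_-$ is
continuous. The map $\pi(p)=\eta^{s_-(p)}(p)$ is homotopic to the identity
along the leaves, and hence it is onto. In the coordinates centered at $p$,
the point $\pi(\Phi^t(p))$ is $(s_-(p),b(t))$. That is,
\[
 \pi(\Phi^t(p))=\Phi_0^{\log J^u_t(p)}(\pi(p)).
\]
So $\pi$ maps each orbit of $\Phi$ onto an orbit of $\Phi_0$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Realization of the models}
We prove the converse part of Theorem \ref{thm:main}. In case (A), the
algebraic flow itself will do. In the other cases we verify the criterion
in (F2).

Consider a cycle of blocks. On $K_\theta$, take $X=v+z\partial_z$, where
$v$ is a constant vector field on $\TT^2$ with $\theta(v)=1$. This field is
tangent to the foliation and points outwards. Between two consecutive
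blocks, insert a copy of $\TT^2\times[-1,1]$ with the product foliation
$\ker\theta$; this does not change the foliation up to diffeomorphism. On
the inserted piece, take the inward pointing field $X=w-z\partial_z$, where
$w$ is a nonzero constant vector field in $\ker\theta$. Glue the pieces
using the collars given by the flows. Every ergodic measure lies on one of
the tori $z=0$. We have $(\chi^s,\chi^u)=(0,1)$ in the blocks and
$(\chi^s,\chi^u)=(-1,0)$ in the inserted pieces. So the flow is $\PA$.

For $\cH_c$, write $p=(x,y,z)$ and $\rho=|p|$, and take
\[
 X=\rho\,\partial_x-\tfrac12\,y\,\partial_y .
\]
This field is horizontal, has no zero, and descends to the quotient. Since
\[
 X(x/\rho)=\frac{y^2+z^2}{\rho^2}+\frac{xy^2}{2\rho^3}
 \ge\frac{y^2/2+z^2}{\rho^2},
\]
the ergodic measures lie on the two periodic orbits formed by the $x$-axis.
Along them, the linearized flow in the directions $y$ and $z$ is
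$\operatorname{diag}(e^{-t/2},1)$, up to a common scalar factor. Hence
$\chi^u-\chi^s=1/2$ on both, and the flow is $\PA$. This completes the
proof of Theorem \ref{thm:main}.

\subsection{Two regular plane fields}\label{sec:both}
We explain how Theorem \ref{thm:main} contains Theorem \ref{thm:As} for
oriented flows. Suppose that $E^s$ and $E^u$ are both $C^2$, and apply the
theorem to $\Phi$ and to its time reverse.

If one of the two flows, say $\Phi$, is of type (A), then it expands area
along $E^u$. So no compact leaf is tangent to $E^u$, the time reverse is
also of type (A), and $\Phi$ is Anosov.

If one of them is of type (C), then $M\cong S^2\times S^1$ and both are.
Then $\Phi$ has a sink and a source, and each lies in the compact leaves of
both foliations. In each of these two tori, the two orbits are homotopic up
to orientation. Comparing linear holonomies, we see that the
$E^u$-multipliers of the two orbits are inverse to each other, and so are
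the $E^s$-multipliers. This contradicts the domination at one of the two
orbits.

In the remaining case both flows are of type (B). The attracting tori of
each are compact leaves for the other, so by counting they exhaust these
leaves. Thus $\Phi$ is equivalent to a linear flow on all the tori $T_i$
and $S_i$ of the torus bundle $M$, and it is a finite union of
$\TT^2\times I$-models by \cite{No}.

\subsection{Contact structures}
Let $\omega$ and $\alpha$ be $C^1$ forms such that $\omega$ defines a
foliation and $\omega\wedge\alpha$ has no zero. Let $X$ span
$\ker\omega\cap\ker\alpha$. Write $i_Xd\omega=r^u\omega$ and
$i_Xd\alpha=r^s\alpha+a\,\omega$. The functions $r^u$ and $r^s$ are the
infinitesimal expansion rates of $TM/\ker\omega$ and of
$\ker\omega/\RR X$, for the norms $|\omega|$ and $|\alpha|$. We have
\begin{equation}\label{eq:bracket}
 i_X\langle\omega,\alpha\rangle=(r^u-r^s)\,\omega\wedge\alpha,\qquad
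 i_X(\alpha\wedge d\alpha)=a\,\omega\wedge\alpha .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If $\alpha$ exists, then $r^u-r^s$ has no zero by \eqref{eq:bracket}. So
$X$ or $-X$ generates a $\PA$ flow with $E^s=\ker\omega$, and Theorem
\ref{thm:main} applies. Conversely, for a foliation in the list, take a
$\PA$ vector field $X$ with $E^s=\ker\omega$ and a $C^1$ form $\alpha$ with
$\ker\omega\cap\ker\alpha=\RR X$. By (F2), $r^u>r^s$ after multiplying
$\alpha$ by a positive function. Then $\langle\omega,\alpha\rangle$ has no
zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
After reversing time and passing to a finite cover, we may assume that the
flow is oriented and that $E^s$ is $C^2$. We may also take $X$ smooth. Let
$\xi=\ker\alpha$ be either contact structure. It is transverse to $E^s$ and
to $E^u$ \cite{Mi,ET}, so $D\Phi^{-t}(\xi)$ converges uniformly to $E^s$ as
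$t\to+\infty$. Bowden \cite{Bo} proved that every contact structure
sufficiently $C^0$-close to a Reebless $C^2$ foliation is universally
tight. By Proposition \ref{prop:Reeb}, only the case $\cF=\cH_c$ remains.

Choose a defining form $\omega$ for $\cF$ with $r^u>r^s$ and $a>0$; this is
possible by (F2) and a choice of sign. By \eqref{eq:bracket}, the forms
$\langle\omega,\alpha\rangle$ and $\alpha\wedge d\alpha$ have the same
sign, so $\omega+\epsilon\alpha$ is a contact form for every $\epsilon>0$.
On $\RR^3\setminus\{0\}$, write $\omega=\phi\,dz$ and put
$\alpha_0=(x\,dy-y\,dx)/\rho$. The form $\phi\alpha_0$ descends to $M$, and
\[
 \langle\omega,\phi\alpha_0\rangle
 =\phi^2\Bigl(\frac2\rho-\frac{x^2+y^2}{\rho^3}\Bigr)dx\wedge dy\wedge dz
\]
has no zero. Let $\alpha'=\pm\phi\alpha_0$, with the sign for which
$\langle\omega,\alpha'\rangle$ and $\langle\omega,\alpha\rangle$ define the
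same orientation. For small $\epsilon$, all the forms
$\omega+\epsilon((1-s)\alpha+s\alpha')$, $0\le s\le1$, are contact forms.

The contact condition is $C^1$-open, so we can smooth this path of forms
and the $C^2$ identification of $\cF$ with $\cH_c$. By Gray's theorem, the
lift of $\xi$ to the universal cover is then isomorphic to
$\ker(dz\pm\epsilon\alpha_0)$. This is the pullback of the standard
structure $\ker(dz\pm\epsilon(x\,dy-y\,dx))$ on $\RR^3$ by the embedding
$(x,y,z)\mapsto(x/\sqrt\rho,y/\sqrt\rho,z)$. Hence it is tight.
\end{proof}

\end{document}
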